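\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title[Volume growth via index gaps]{Volume growth via index gaps in Milnor fibers of Brieskorn polynomials}
\author{Claude}
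\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Kwon on volume growth in the component of fibered twists in Brieskorn Milnor fibers. We twist one explicit Lagrangian disc and intersect it with another. The Maslov indices of the intersection points are at least two apart, so the Floer differential vanishes. Neither wrapped Floer homology nor a Smith inequality is needed. The same index formula also removes the parity assumption from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $a_0,\dots,a_n\geq 2$. The \emph{Brieskorn polynomial}
$$
f(z)=z_0^{a_0}+\dots+z_n^{a_n}
$$
has an isolated singularity at the origin, and its \emph{Milnor fiber} $V(\mathbf a)=f^{-1}(1)$ is an exact symplectic manifold. Turning the end of $V(\mathbf a)$ once along the periodic Reeb flow of the link produces a compactly supported symplectomorphism $\vartheta$, the \emph{fibered twist}. Seidel \cite[Section~4c]{Se00} showed that its class in $\pi_0(\Symp^c(V(\mathbf a)))$ has infinite order whenever $\sum_j1/a_j\neq1$.

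One can ask how much every representative of this class must stretch submanifolds. This is measured by the \emph{slow volume growth}
$$
s_n(\varphi)=\sup_{\Delta}\,\liminf_{m\to\infty}\frac{\log\vol(\varphi^m(\Delta))}{\log m},
$$
where $\Delta$ runs over the embedded $n$-dimensional cubes. For compactly supported $\varphi$ this number does not depend on the Riemannian metric. Our purpose is to give a simple proof of the following result \cite[Theorem~1.1]{KK}.

\begin{theorem}[Kim--Kwon]\label{thm:main}
Suppose that $n\geq3$, that at least three of the exponents $a_j$ equal $2$, and that at most one is odd. If $\varphi\in\Symp^c(V(\mathbf a))$ satisfies $[\varphi]=[\vartheta^k]$ in $\pi_0(\Symp^c(V(\mathbf a)))$ for some $k\neq0$, then $s_n(\varphi)\geq1$.
\end{theorem}

The link between volume growth and Lagrangian Floer homology is due to Frauenfelder--Schlenk \cite{FS}, who treated twists on cotangent bundles. Kim--Kwon--Lee \cite{KKL} proved Theorem~\ref{thm:main} for $\mathbf a=(a_0,2,\dots,2)$. They computed the wrapped Floer homology of a real Lagrangian from a Morse--Bott spectral sequence which degenerates for degree reasons. The proof in \cite{KK} starts from that computation and adds one variable at a time using the Smith inequality of Seidel--Smith \cite{SS}. This requires stably trivial normal structures, which are obtained from $K$-theory and a description of real Lagrangians as joins. A Crofton inequality for Lagrangian tomographs then gives the volume estimate.

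Our observation is that no induction is necessary: additional even exponents can only widen the gaps between Maslov indices. Order the variables so that
\begin{equation}\label{eq:order}
a_1=a_2=a_3=2\quad\text{and}\quad a_4,\dots,a_n\text{ are even},
\end{equation}
and put $\ell=\lcm(a_0,\dots,a_n)$.

\begin{theorem}\label{thm:rank}
Under the assumption \eqref{eq:order}, there are disjoint Lagrangian discs $L$ and $L'$ in the Milnor fiber such that, for every integer $N\neq0$,
$$
\dim\HF(L',\vartheta^N(L))=2|N|\ell/a_0.
$$
\end{theorem}

Indeed, the two Lagrangians meet in $|N|\ell/a_0$ spheres. Each sphere contributes two generators, and no two generators have adjacent indices. Theorem~\ref{thm:main} follows by counting intersections with parallel copies of $L'$. From Floer theory we use only the existence, invariance and grading of Lagrangian intersection Floer homology.

The methods have clear precedents. The disc $L$ is a component of one of the real Lagrangians of \cite{KK}, and for $\mathbf a=(a_0,2,\dots,2)$ our degree argument is a version of the one in \cite{KKL}. Clean intersections and their indices were used to study twists in \cite{Se99}. We compute indices with phase functions as in \cite{Se00}, and the result is an analogue for chords of the formulas for closed Reeb orbits in \cite{Us,vK}. The passage from intersections to volume is the argument of \cite{FS,KKL}.

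It is suggested in \cite{KK} that a Smith inequality for $\Z_3$-actions might allow more odd exponents. Our index formula handles them directly, at the cost of quoting Po\'zniak's theorem on local Floer homology. This supplement is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:odd}
Theorem~\ref{thm:main} remains true with any number of odd exponents.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec:floer} collects the facts about Floer homology that we need. In Section~\ref{sec:real} we define $L$ and $L'$, compute the indices and prove Theorem~\ref{thm:rank}. Theorems~\ref{thm:main} and~\ref{thm:odd} are proved in Section~\ref{sec:volume}.

\section{Floer homology via Maslov indices}\label{sec:floer}

\subsection{Graded Lagrangian discs}
Let $(\hW,\lambda)$ be a completed Liouville domain of dimension $2n$, equipped with a compatible almost complex structure $J$ and a nowhere vanishing complex $n$-form $\Omega$. By a \emph{Lagrangian disc} we mean a properly embedded Lagrangian $K\cong\R^n$ such that $\lambda|_K$ has compact support. Such a $K$ is exact. It also admits a \emph{grading}, that is, a continuous function $\alpha_K\colon K\to\R$ such that $\Omega$ takes values in $e^{\pi i\alpha_K(z)}\R$ on $T_zK$.

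Let $K_0,K_1$ be graded Lagrangian discs and $z\in K_0\cap K_1$. There are an orthonormal basis $v_1,\dots,v_n$ of $T_zK_0$ and \emph{angles} $\theta_1,\dots,\theta_n\in[0,1)$, the latter unique up to order, such that the vectors $e^{\pi i\theta_j}v_j$ span $T_zK_1$. Define the \emph{index}
\begin{equation}\label{eq:mu}
\mu(z)=\alpha_{K_1}(z)-\alpha_{K_0}(z)-\sum_{j=1}^n\theta_j\in\Z.
\end{equation}
The number of vanishing angles is $\dim(T_zK_0\cap T_zK_1)$. Hence $\mu$ is unchanged by any continuous deformation of the data, including $J$ and $\Omega$, which keeps this dimension fixed. At a transverse point, $\mu+n$ is the absolute Maslov index of \cite[Section~2d]{Se00}.

We use the following standard package; see \cite[Section~5]{KS} and \cite[Section~2]{Se00}.

\begin{theorem}\label{thm:floer}
If $K_0\cap K_1$ is compact, then the Floer homology $\HF(K_0,K_1)$ over $\Z_2$ is defined, and it is invariant under compactly supported Hamiltonian isotopies of either disc. If the intersection is transverse, it is the homology of a complex with basis $K_0\cap K_1$ whose differential changes $\mu$ by one.
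\end{theorem}

\subsection{Clean intersections}
Let $C$ be a compact connected component of $K_0\cap K_1$ along which the intersection is \emph{clean}, so that $C$ is a manifold and $TC=TK_0\cap TK_1$. Then $\mu$ has a constant value $\mu(C)$ on $C$. We recall the usual Morse--Bott perturbation.

\begin{lemma}\label{lem:perturb}
Let $g$ be a Morse function on $C$. An arbitrarily small Hamiltonian perturbation of $K_1$, supported near $C$, replaces $C$ by one transverse intersection point of index $\mu(C)-\ind_g(z)$ for each critical point $z$ of $g$.
\end{lemma}

\begin{proof}
By the normal form for clean intersections \cite[Proposition~3.4.1]{Po}, a neighborhood of $C$ is symplectomorphic to a neighborhood of $C$ in $T^*K_1$, with $K_1$ the zero section and $K_0$ the conormal bundle of $C$. Extend $g$ to be constant along the fibers of a tubular neighborhood of $C$ in $K_1$. A Hamiltonian, cut off away from $C$, moves $K_1$ near $C$ to the graph of $\epsilon\,dg$. For small $\epsilon>0$ it creates no intersections in the cutoff region. The graph meets the conormal bundle precisely at the critical points of $g|_C$.

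At such a point we may compute with the complex structure of adapted cotangent coordinates. Put $d=\dim C$ and let $\kappa_1,\dots,\kappa_d\neq0$ be the eigenvalues of the Hessian of $g|_C$. The two tangent spaces are
$$
\R^d\oplus i\R^{n-d}\qquad\text{and}\qquad\bigoplus_{j=1}^d(1+i\epsilon\kappa_j)\R\ \oplus\ \R^{n-d},
$$
which are transverse for $\epsilon>0$. As $\epsilon$ leaves $0$, the grading of $K_1$ changes by $\sum_j\frac1\pi\arctan(\epsilon\kappa_j)$. The $j$-th vanishing angle becomes $\frac1\pi\arctan(\epsilon\kappa_j)$ if $\kappa_j>0$, and one more than this if $\kappa_j<0$. So \eqref{eq:mu} drops by the Morse index.
\end{proof}

\section{Real Lagrangians and their intersections}\label{sec:real}

\subsection{Fibered twists}\label{sec:model}
We use the model in which the fibered twist is defined in \cite[Section~4.1]{KK}. Equip $\C^{n+1}$ with the form $\lambda=\frac i4\sum_ja_j(z_j\,d\bar z_j-\bar z_j\,dz_j)$ and the associated K\"ahler metric $\langle u,v\rangle=\operatorname{Re}\sum_ja_j\bar u_jv_j$. We keep $|z|$ for the Euclidean norm. Put
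$$
\sigma_t(z)=(e^{\pi it/a_0}z_0,\dots,e^{\pi it/a_n}z_n),\qquad E(z)=\pi\,(z_0/a_0,\dots,z_n/a_n).
$$
The flow $\sigma_t$ is generated by $iE$, has period $2\ell$ and preserves $\lambda$. Moreover,
\begin{equation}\label{eq:basic}
f\circ\sigma_t=e^{\pi it}f,\qquad\langle E,\cdot\rangle=\tfrac\pi2\,d|z|^2,\qquad\lambda(iE)=\tfrac\pi2|z|^2.
\end{equation}

Fix $0<r_0<1$ and a smooth nonincreasing function $\rho_0$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes on $[r_0,\infty)$. Let $\rho=\delta\rho_0$ with $\delta>0$ small, and set
$$
\hW=\{z\in\C^{n+1}\mid f(z)=\rho(|z|)\},\qquad U=\hW\cap\{|z|\geq r_0\}.
$$
The part of $\hW$ in the unit ball is a Liouville domain \cite[Proposition~99]{Fa}. By Moser's argument the choice of the small number $\delta$ is immaterial. The end $U$ lies in $f^{-1}(0)$, and \eqref{eq:basic} shows that the Liouville field $X$ satisfies $X(|z|^2)=|z|^2$ there. Thus $\hW$ is the completion of this domain, $|z|^2$ is its cylindrical coordinate, and $\sigma_t$ is the Reeb flow up to a constant change of speed. As in \cite{KK}, we identify $V(\mathbf a)$ with $\hW$. The fibered twist is
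$$
\vartheta(z)=\sigma_{h(|z|)}(z),
$$
where $h$ is smooth, $h=0$ on $[0,r_0]$, $h'>0$ on $(r_0,1)$, and $h=2\ell$ on $[1,\infty)$. The opposite sign convention gives $\vartheta^{-1}$, which does not affect our statements.

The manifold $\hW$ is homotopy equivalent to a bouquet of $n$-spheres \cite[Theorem~6.5]{Mi}. Since $n\geq3$, Poincar\'e duality gives $\Ho^1_c(\hW)=\Ho^2_c(\hW)=0$. The vanishing of $\Ho^1_c$ makes every compactly supported symplectic isotopy Hamiltonian. Next, take $J=i$ on $U$ and define $\Omega$ there by $df\wedge\Omega=dz_0\wedge\dots\wedge dz_n$. The obstruction to extending $\Omega$ without zeros over $\hW$ lies in $\Ho^2(\hW,U)=\Ho^2_c(\hW)=0$, so we may fix an extension. On $U$ we have
\begin{equation}\label{eq:weight}
\sigma_t^*\Omega=e^{\pi iwt}\,\Omega,\qquad w=\sum_{j=0}^n\frac1{a_j}-1.
\end{equation}

\subsection{Two Lagrangian discs}
Assume \eqref{eq:order}. Put $\zeta_0=1$ and $\zeta_j=e^{\pi i/a_j}$ for $j\geq1$, and let
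$$
P=\{(\zeta_0x_0,\dots,\zeta_nx_n)\mid x\in\R^{n+1}\}.
$$
On $P$ the polynomial $f$ is real and $\lambda$ vanishes. Define
$$
L=\hW\cap P\cap\{x_0>0\},\qquad L'=\sigma_{-2}(L).
$$
Note that $\sigma_{\pm2}$ preserves $\hW$, by \eqref{eq:basic}.

\begin{lemma}\label{lem:discs}
The sets $L$ and $L'$ are disjoint Lagrangian discs.
\end{lemma}

\begin{proof}
The equation of $L$ is
$$
x_0^{a_0}-\rho(|x|)=x_1^{a_1}+\dots+x_n^{a_n}.
$$
Fix $x_1,\dots,x_n$. Since $a_1,\dots,a_n$ are even and $\rho(0)>0$, the left side is smaller than the right side at $x_0=0$. It has positive derivative for $x_0>0$ and tends to infinity. So $L$ is the graph of a smooth positive function on $\R^n$, and $\lambda|_L=0$. Finally, $z_0$ has argument $0$ on $L$ and argument $-2\pi/a_0$ on $L'$, and $a_0\geq2$.
\end{proof}

Fix $N\neq0$. It is convenient to move the pair $(L',\vartheta^N(L))$ by $\sigma_2$. It becomes $(L,\psi(L))$, where
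$$
\psi(z)=\sigma_{\tau(z)}(z),\qquad\tau(z)=2+Nh(|z|).
$$
In the shell $r_0<|z|<1$, the function $\tau$ runs monotonically through the open interval $I_N$ with endpoints $2$ and $2+2N\ell$. Outside the shell, $\tau\equiv2\pmod{2\ell}$. For an integer $p\in I_N$ put
\begin{equation}\label{eq:Cp}
C_p=\{z\in L\mid\tau(z)=p,\ z_j=0\text{ whenever }a_j\nmid p\},\qquad d(p)=\#\{j\mid a_j\text{ divides }p\}.
\end{equation}

\begin{lemma}\label{lem:spheres}
The intersection $L\cap\psi(L)$ is the disjoint union of the $|N|\ell/a_0$ sets $C_p$ with $p\in I_N\cap2a_0\Z$. Each of them is preserved by $\sigma_p$ and is diffeomorphic to the sphere of dimension $d(p)-2\geq2$.
\end{lemma}

\begin{proof}
Let $z\in L$. The zeroth coordinate of $\psi(z)$ is a positive real number if and only if $p=\tau(z)$ lies in $2a_0\Z$, and this can happen only in the shell. For $j\geq1$, the $j$-th coordinate lies in $\zeta_j\R$ if and only if $z_j=0$ or $a_j\mid p$. Hence $\psi(z)\in L$ exactly when $z$ lies in one of the listed sets $C_p$. On $C_p$ the map $\psi=\sigma_p$ only changes the signs of some of $x_1,\dots,x_n$, so it preserves $C_p$.

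Forgetting $x_0$ identifies $C_p$ with a positive level set of
$$
\Big(\sum x_j^{a_j}\Big)^{2/a_0}+\sum x_j^2
$$
in $\R^{d(p)-1}$, where the sums are over those $j\geq1$ with $a_j\mid p$. This function increases from $0$ to $\infty$ with positive derivative along each ray, so the level set is a sphere. Since $a_0,a_1,a_2,a_3$ all divide $p$, we have $d(p)\geq4$.
\end{proof}

\subsection{Indices of the intersections}
The following lemma is the main computation of the paper.

\begin{lemma}\label{lem:index}
The discs $L$ and $\psi(L)$ intersect cleanly. For a suitable choice of gradings, every component $C_p$ of the intersection has index
$$
\mu(C_p)=\sum_{j=0}^n\Big\lfloor\frac p{a_j}\Big\rfloor-p.
$$
\end{lemma}

\begin{proof}
For $z\in L\cap U$ we have $T_zL=P\cap\ker df_z$, and this space contains $E(z)$. The flow of $E$ shows that $L\cap U$ is a product with a half-line. It is therefore connected, because $L\cong\R^n$ has one end. Since $f$ is real on $P$, the form $\Omega$ takes values in $\zeta_0\cdots\zeta_n\R$ on $L\cap U$. So $\alpha_L$ is constant on $L\cap U$.

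Differentiating $\psi$ gives
$$
D\psi_z(v)=\sigma_{\tau(z)}\big(v+i\,d\tau(v)E(z)\big).
$$
By \eqref{eq:basic}, $d\tau$ vanishes on the orthogonal complement of $E$. Hence on $T_zL$ the map $v\mapsto v+i\,d\tau(v)E$ fixes that complement and multiplies $E$ by a positive multiple of $e^{\pi i\gamma}$, where
$$
\gamma=\tfrac1\pi\arctan d\tau(E)\in(-\tfrac12,\tfrac12).
$$
Together with \eqref{eq:weight}, this shows that there is an integer $c$ with
\begin{equation}\label{eq:phase}
\alpha_{\psi(L)}(\psi(z))-\alpha_L(z)=c+w\tau(z)+\gamma(z)\qquad\text{for all }z\in L\cap U.
\end{equation}
In the shell, $\gamma$ is nonzero and has the sign of $N$.

Now let $z\in C_p$. If $a_j\nmid p$, then $z_j=0$, and so $\partial f/\partial z_j=0$ at $z$. In the remaining $d(p)$ real coordinates, $C_p$ is cut out by the equations $f=0$ and $\tau=p$, which are independent since $df(E)=0\neq d\tau(E)$. We obtain an orthogonal splitting
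$$
T_zL=T_zC_p\ \oplus\ \R E(z)\ \oplus\ \bigoplus_{a_j\nmid p}\R\,\zeta_je_j,
$$
where $e_0,\dots,e_n$ is the standard basis. The linear map $\sigma_p$ preserves $C_p$ and the vector field $E$. Therefore $T_{\psi(z)}\psi(L)$ arises from the corresponding splitting of $T_{\psi(z)}L$ by multiplying the summands by $1$, $e^{\pi i\gamma}$ and $e^{\pi ip/a_j}$, respectively. Writing $\fr(x)=x-\lfloor x\rfloor$, the angles are $0$ on $TC_p$, together with the nonzero numbers $\fr(\gamma)$ and $\fr(p/a_j)$ for $a_j\nmid p$. Thus the intersection is clean. By \eqref{eq:mu} and \eqref{eq:phase},
$$
\mu(C_p)=c+wp+\gamma-\fr(\gamma)-\sum_{j=0}^n\fr\Big(\frac p{a_j}\Big)=c+\lfloor\gamma\rfloor+\sum_{j=0}^n\Big\lfloor\frac p{a_j}\Big\rfloor-p.
$$
The integer $c+\lfloor\gamma\rfloor$ does not depend on $p$, and we remove it by shifting the grading of $\psi(L)$.
\end{proof}

After the perturbation of Lemma~\ref{lem:perturb}, the generators coming from $C_p$ have indices between
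$$
\mu^-(p)=\mu(C_p)-(d(p)-2)\qquad\text{and}\qquad\mu^+(p)=\mu(C_p).
$$
For $p<q$, Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:gap}
\mu^-(q)-\mu^+(p)=2-(q-p)+\sum_{j=0}^n\#\{\text{multiples of $a_j$ strictly between $p$ and $q$}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Lemma~\ref{lem:perturb} to each sphere $C_p$, using a Morse function with two critical points. This gives $2|N|\ell/a_0$ generators, with indices $\mu^\pm(p)$ for $p\in I_N\cap2a_0\Z$. Within one sphere,
$$
\mu^+(p)-\mu^-(p)=\dim C_p\geq2.
$$
For consecutive spheres take $q=p+2a_0$ in \eqref{eq:gap}. The exponent $a_0$ contributes $1$ to the sum, each of $a_1=a_2=a_3=2$ contributes $a_0-1$, and the other terms are nonnegative. Hence
$$
\mu^-(p+2a_0)-\mu^+(p)\geq2-2a_0+1+3(a_0-1)=a_0\geq2.
$$
The indices thus form an increasing sequence with steps at least $2$. By Theorem~\ref{thm:floer} the differential is zero, and $\HF(L',\vartheta^N(L))\cong\HF(L,\psi(L))$ has dimension $2|N|\ell/a_0$.
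\end{proof}

\begin{example}
For $V(2,\dots,2)\cong T^*S^n$ we have $p\in4\Z$, $C_p\cong S^{n-1}$ and $\mu(C_p)=(n-1)p/2$. The indices form an arithmetic progression with difference $n-1$, as do the degrees of the homology of the based loop space of $S^n$.
\end{example}

\section{Volume growth of fibered twists}\label{sec:volume}

\subsection{From intersections to volume}
Fix a Riemannian metric on $\hW$. We include the argument of \cite{FS,KKL} in the form that we need.

\begin{proposition}\label{prop:volume}
Let $L,L'\subset\hW$ be disjoint Lagrangian discs and let $\varphi\in\Symp^c(\hW)$. There are an embedded $n$-cube $\Delta\subset L$ and a constant $c>0$ such that
$$
\vol(\varphi^m(\Delta))\geq c\,\dim\HF(L',\varphi^m(L))\qquad\text{for all }m\geq1.
$$
\end{proposition}

\begin{proof}
Let $A=\supp\varphi$. Choose a cube $\Delta\subset L\cong\R^n$ whose interior $\Delta^\circ$ contains $L\cap A$. Choose a Weinstein neighborhood of $L'$ disjoint from $L$, and regard it as an open subset of $T^*L'=\R^n\times\R^n$. Let $D\subset L'=\R^n$ be an open ball containing $L'\cap A$, and let $\chi$ be a compactly supported function on $L'$ equal to $1$ on $D$. For $y\in\R^n$, let $L'_y$ be the graph of the differential of $x\mapsto\chi(x)\,(x\cdot y)$. Its part over $D$ is $D\times\{y\}$.

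By compactness, there is a small open ball $B\subset\R^n$ around $0$ such that, for all $y\in\overline B$, the disc $L'_y$ lies in the Weinstein neighborhood and meets $A$ only over $D$. Outside $A$ the disc $\varphi^m(L)$ agrees with $L$, which misses $L'_y$. Therefore
$$
\varphi^m(L)\cap L'_y=\varphi^m(\Delta^\circ)\cap(D\times\{y\}).
$$
This set is the fiber over $y$ of the projection
$$
\Pi_m\colon\varphi^m(\Delta^\circ)\cap(D\times B)\longrightarrow B,
$$
and the intersection is transverse when $y$ is a regular value. Since $L'_y$ is the image of $L'$ under a compactly supported Hamiltonian isotopy, Sard's theorem and Theorem~\ref{thm:floer} give $\#\Pi_m^{-1}(y)\geq\dim\HF(L',\varphi^m(L))$ for almost every $y\in B$.

The derivative of the projection $D\times B\to B$ is bounded by some constant $M$, which is independent of $m$. The area formula now yields
$$
M^n\vol(\varphi^m(\Delta))\geq\int_B\#\Pi_m^{-1}(y)\,dy\geq\vol(B)\,\dim\HF(L',\varphi^m(L)).\qedhere
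$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\geq3$, we can order the variables as in \eqref{eq:order}, with the odd exponent, if there is one, as $a_0$. The maps $\varphi^m$ and $\vartheta^{km}$ are isotopic in $\Symp^c(\hW)$. As $\Ho^1_c(\hW)=0$, they differ by a compactly supported Hamiltonian isotopy. Proposition~\ref{prop:volume} and Theorems~\ref{thm:floer} and~\ref{thm:rank} give
$$
\vol(\varphi^m(\Delta))\geq c\,\dim\HF(L',\vartheta^{km}(L))=\frac{2c|k|\ell}{a_0}\,m
$$
for all $m\geq1$. Hence $s_n(\varphi)\geq1$.
\end{proof}

\begin{remark}
The standing assumption $a_j\geq2$ is implicit in \cite{KK}, whose proof starts from an $A_k$-singularity with $k\geq1$. It is necessary. If some $a_j=1$, then $f^{-1}(0)$ is smooth and we may let $\delta$ decrease to $0$. The flow $\sigma_t$ then acts on all of $\hW$, and deforming $h$ to the constant $2\ell$ connects $\vartheta$ to the identity.
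\end{remark}

\subsection{Several odd exponents}
For Theorem~\ref{thm:odd} we need one more standard result. In the situation of Lemma~\ref{lem:perturb}, for a sufficiently small perturbation, the generators coming from $C$ and the part of the differential running between them form a complex with homology $\Ho_*(C;\Z_2)$. This is Po\'zniak's theorem \cite[Theorem~3.4.11]{Po}; see also \cite[Section~3]{Se99}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We may assume that the set $O=\{j\mid a_j\text{ is odd}\}$ is nonempty. Define $P$ using $\zeta_j=1$ for $j\in O$ and $\zeta_j=e^{\pi i/a_j}$ for $j\notin O$. Put $L=\hW\cap P$ and $L'=\sigma_{-2}(L)$. The equation of $L$ is
$$
F(x):=\sum_{j\in O}x_j^{a_j}-\sum_{j\notin O}x_j^{a_j}=\rho(|x|).
$$

\textbf{Step 1}: \emph{$L$ is a Lagrangian disc.}
The set $\{F\geq0\}\setminus\{0\}$ contains $L$, and each of its points has $x_j\neq0$ for some $j\in O$. So the derivative of $F$ along $v=\sum_{j\in O}\partial_{x_j}$ is positive on this set. On the compact subset where $|x|\in\supp\rho_0'$, it has a positive lower bound independent of $\delta$. For small $\delta$, the function $F(x)-\rho(|x|)$ therefore has positive derivative along $v$ at all of its zeros. It runs from $-\infty$ to $\infty$ on every line parallel to $v$. Thus $L$ is a smooth graph over a hyperplane, and $\lambda|_L=0$.

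\textbf{Step 2}: \emph{The intersections.}
Define $\psi$, $\tau$ and $C_p$ as in Section~\ref{sec:real}. For $z\in L$ we have $\psi(z)\in L$ if and only if $\tau(z)\in a_j\Z$ for every $j$ with $z_j\neq0$. In that case $\tau(z)$ is a multiple of an odd exponent, so $\tau(z)\not\equiv2\pmod{2\ell}$. The same reasoning with $\sigma_2$ in place of $\psi$ shows that $L\cap L'=\emptyset$. It follows that $L\cap\psi(L)$ is the union of the sets $C_p$ with $p\in I_N\cap\Z$, that $\sigma_p$ preserves $C_p$, and that $C_p$ is empty unless an odd exponent divides $p$.

Apart from this description of the intersection, the proof of Lemma~\ref{lem:index} used only that $L$ is a Lagrangian disc which is open in $\hW\cap P$, and that $f$ is real on $P$. Hence that lemma and \eqref{eq:gap} hold for all nonempty $C_p$, which are closed manifolds of dimension $d(p)-2$.

\textbf{Step 3}: \emph{$\dim\HF(L',\vartheta^N(L))\geq|N|$.}
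Let $p$ be one of the $|N|$ multiples of $2\ell$ in $I_N$. Then $C_p=L\cap\{\tau=p\}$ is nonempty and connected. Suppose $C_q\neq\emptyset$ with $q\neq p$. The number $e=|q-p|$ is a multiple of an odd exponent, so $e\notin\{1,2,4\}$. The three exponents equal to $2$ then contribute
$$
3\Big\lfloor\frac{e-1}2\Big\rfloor\geq e
$$
to the sum in \eqref{eq:gap}. So after perturbing all components by Lemma~\ref{lem:perturb}, the indices coming from $C_p$ differ by at least $2$ from all other indices. The generators coming from $C_p$ therefore span a direct summand of the Floer complex. By Po\'zniak's theorem its homology is $\Ho_*(C_p;\Z_2)\neq0$, which proves the claim.

Proposition~\ref{prop:volume} now gives $\vol(\varphi^m(\Delta))\geq c|k|m$, and so $s_n(\varphi)\geq1$.
\end{proof}

\end{document}
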